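\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\g}{\mathfrak g}

\numberwithin{equation}{subsection}

\begin{document}

\title[Real locally symmetric varieties]{The Smith--Thom bound for real locally symmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The real points of a smooth locally symmetric variety, uniformized by an irreducible domain of rank at least two, are shown to carry a proportion of the Smith--Thom bound which tends to zero as the volume grows. In particular, each such domain has only finitely many quotients which are maximal real varieties. For the complex ball the same holds among congruence quotients, but in every dimension there are infinitely many ball quotients for which the proportion stays away from zero.
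\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a complex algebraic variety with an anti-holomorphic involution $\tau$, and let $X_\R$ be the fixed point set. Write $b(Y)$ for the sum of the mod $2$ Betti numbers of a space $Y$. The Smith--Thom inequality says that
\[ h(X,\tau)= b(X_\R)/b(X) \]
is at most $1$, and $(X,\tau)$ is called {\it maximal} when $h=1$. For curves this is Harnack's bound, which is attained in every genus. In higher dimensions it is a basic problem to decide which varieties attain the bound or come close to it. Maximal and asymptotically maximal examples are known among hypersurfaces \cite{IV} and among moduli spaces of sheaves \cite{BS,Fu}.

A compact curve of genus at least two is a quotient of the disk. What becomes of Harnack's theorem when the disk is replaced by another irreducible bounded symmetric domain $D$? The real points of arithmetic quotients $X=\Gamma\backslash D$ were studied by Shimura \cite{Sh}. They form a union of locally symmetric spaces, indexed by a nonabelian cohomology set; see Rohlfs \cite{Ro} and, for Siegel modular varieties, Goresky and Tai \cite{GT}. The mod $2$ Betti numbers of these spaces are unknown in general. The closest earlier work on maximality that we know is that of Kharlamov and Kulikov \cite{KK}, who found numerical restrictions on a maximal real quotient of the two-dimensional ball. Those restrictions do not exclude surfaces of large volume.

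We determine the domains for which the Smith--Thom bound has the correct order of magnitude. Let $G$ be the identity component of the isometry group of $D$. A {\it real quotient} of $D$ is a pair $(X,\tau)$, where $X=\Gamma\backslash D$ for a torsion-free lattice $\Gamma\subset G$ and $\tau$ is any anti-holomorphic involution of $X$. We do not assume that $X$ is compact.

\begin{thm}\label{thm-main}
Let $D$ be an irreducible bounded symmetric domain and let $\epsilon>0$. Consider the isomorphism classes of real quotients of $D$ with $h(X,\tau)\ge\epsilon$.
\begin{enumerate}
\item[(a)] If $D$ has rank at least two, there are only finitely many of them.
\item[(b)] If $D$ is a ball, those which are arithmetic lie in finitely many commensurability classes, and only finitely many are congruence quotients.
\end{enumerate}
\end{thm}

Neither the number field nor the algebraic group is fixed in this statement. Taking $\epsilon=1$, we find that a domain of rank at least two has only finitely many maximal real quotients, and that a ball has only finitely many maximal real congruence quotients. The congruence condition in (b) cannot be removed.

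\begin{thm}\label{thm-ball}
For every $n\ge1$ there exist $\epsilon>0$ and infinitely many compact real quotients of the ball in $\C^n$ with $h(X,\tau)\ge \epsilon$. They may be chosen so that $X_\R$ has at least $\epsilon\, b(X)$ connected components.
\end{thm}

So $\limsup h(X,\tau)$, taken as $\vol X\to\infty$, is positive exactly when $D$ is a ball. We do not compute this number for $n\ge2$, and we do not decide whether there is a compact ball quotient of dimension $n\ge 2$ with $h$ equal to $1$.

The main step is Proposition \ref{prop-main}, which bounds $b(X_\R)$ by the volume of the thin part of $X$ and a small error. The reason for it is that two sheets of the real locus which come near each other produce a short loop in $X$. Where $X$ is thick, the real locus therefore has a wide tubular neighborhood, and it takes up very little room. The thin part is then estimated using theorems of Abert et al.\ \cite{7} and of Fr\k{a}czyk, Hurtado and Raimbault \cite{FHR}. Estimates of this kind were applied to hyperbolic reflection groups by Fisher and Hurtado \cite{FH} and by Raimbault \cite{Ra2}. Theorem \ref{thm-main} is proven in \S\ref{sec-finite}. Theorem \ref{thm-ball} is proven in \S\ref{sec-ball}, by finding a cohomology class of degree one which vanishes on a real component.

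\section{Mirrors}\label{sec-mirrors}
\subsection{Notation}
Let $n=\dim_\C D$. Give $D$ its Bergman metric, with distance function $d$. The Lie algebra $\g$ of $G$ is absolutely simple, and $G$ has trivial center. The letters $c,C$ denote positive constants which depend only on $D$ and which may change from line to line.

Let $(X,\tau)$ be a real quotient. For $x\in D$ put
\[ \ell(x)=\min\{d(x,\gamma x) : \gamma\in\Gamma,\ \gamma\ne1\}. \]
This function is $2$-Lipschitz and it passes to $X$. Let $X_{<R}\subset X$ be the set where $\ell<R$. By Hirzebruch's proportionality principle and Harder's Gauss--Bonnet theorem \cite{Ha}, the absolute value of the Euler characteristic of $X$ is a fixed positive multiple of its volume. Hence
\begin{equation}\label{eqn-GB}
b(X)\ge c\vol X.
\end{equation}

The lifts of $\tau$ to $D$ are anti-holomorphic isometries which normalize $\Gamma$. If a lift $s$ has a fixed point then $s^2=1$, because $\Gamma$ acts freely. Its fixed point set $F_s$ is then a connected totally geodesic submanifold of real dimension $n$, which we call a {\it mirror}. The preimage of $X_\R$ in $D$ is the union of the mirrors.

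\begin{lem}\label{lem-mirrors}
If $F_s,F_t$ are mirrors and $s\ne t$, then for all $x\in D$,
\[ \ell(x)\le 2d(x,F_s)+2d(x,F_t).\]
In particular the mirrors are disjoint, and
\begin{equation}\label{eqn-components}
X_\R=\coprod_s \Gamma^s\backslash F_s,
\end{equation}
where $\Gamma^s$ is the centralizer of $s$ in $\Gamma$, and $s$ runs over the $\Gamma$-conjugacy classes of lifts of $\tau$ of order two.
\end{lem}

\subsection{Proof}
The element $st\in\Gamma$ is nontrivial, and
\[ d(x,stx)=d(sx,tx)\le d(sx,x)+d(x,tx)\le 2d(x,F_s)+2d(x,F_t).\]
So the mirrors form a disjoint, locally finite family. Every isometry of order two has a fixed point, and $\gamma F_s=F_{\gamma s\gamma^{-1}}$. This gives (\ref{eqn-components}). \qed

After one lift of order two has been chosen, the indexing set in (\ref{eqn-components}) becomes $H^1(\C/\R,\Gamma)$. In this form the decomposition appears in \cite{Ro} and \cite{GT}. We need a quantitative consequence of the separation of the mirrors.

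\begin{prop}\label{prop-tube}
There is a constant $\kappa>0$, depending only on $D$, with the following property. Let $0<r\le1$ and $R\ge4$. Let $P\subset X_\R$ be a finite set on which $\ell\ge10r$, whose points are at mutual distance at least $r$ in $X$. Then
\[ |P|\le Cr^{-2n}\left(\vol X_{<2R}+e^{-\kappa R}\vol X\right).\]
\end{prop}

\subsection{Proof}
First consider the points $p\in P$ with $\ell(p)<R$. The open balls of radius $r/2$ around them are embedded and disjoint, they lie in $X_{<2R}$, and each has volume at least $cr^{2n}$. This accounts for the first term.

For each remaining point $p$ choose a lift $\tilde p\in D$, and let $F_p$ be the mirror through $\tilde p$. Let $T_p$ be the set of $y\in D$ such that $d(y,F_p)<R/8$ and such that the orthogonal projection of $y$ to $F_p$ is at distance less than $r/2$ from $\tilde p$. We claim that the sets $T_p$ embed disjointly in $X$.

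Suppose $y\in\gamma T_p\cap T_q$ with $\gamma\in\Gamma$. Then
\[ \ell(y)\ge R-2(R/8+r/2)\ge R/2.\]
Both $\gamma F_p$ and $F_q$ are at distance less than $R/8$ from $y$, so they coincide by Lemma \ref{lem-mirrors}. Projecting $y$ to this mirror gives $d(\gamma\tilde p,\tilde q)<r$. Hence $p=q$ and $\gamma=1$, as claimed.

It remains to show that $\vol T_p\ge cr^ne^{\kappa R}$. The normal exponential map of a mirror $F_s$ is a diffeomorphism onto $D$. Let $v$ be a unit normal vector. Since $ds(v)=-v$, the Jacobi operator of $v$ commutes with $ds$, so it preserves the tangent and normal spaces of $F_s$. It is parallel along the geodesic in the direction $v$. Write its eigenvalues as $-\lambda_i^2$ with $\lambda_i\ge0$. The Jacobian of the normal exponential map at $tv$ is then
\[ \prod_{\text{tangent}}\cosh(\lambda_it)\prod_{\text{normal}}\frac{\sinh(\lambda_it)}{\lambda_it},\]
where a factor with $\lambda_i=0$ is read as $1$. The metric is Einstein with negative constant, so $\sum\lambda_i^2$ is a positive number independent of $v$. Thus some $\lambda_i$ is at least a constant $\lambda>0$, and the Jacobian is at least $\sinh(\lambda t)/(\lambda t)$. Therefore
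\[ \vol T_p\ge cr^n\int_0^{R/8}t^{n-1}\frac{\sinh(\lambda t)}{\lambda t}\,dt\ge cr^ne^{\lambda R/16}. \]
We may take $\kappa=\lambda/16$. \qed

\section{Betti numbers of the real locus}\label{sec-betti}
\subsection{}\label{subsec-arith}
In this section and the next, $\Gamma$ is arithmetic. This is automatic in rank at least two, by Margulis's theorem \cite{Ma}. So there are a totally real field $k\subset\R$ and an absolutely simple adjoint $k$-group $\mathbf G$, compact at the other real places, such that $G=\mathbf G(\R)^0$ and such that $\Gamma$ is an arithmetic subgroup of $\mathbf G(k)$. Put $\delta=[k:\Q]$.

The characteristic polynomial of $\Ad\gamma$, for $\gamma\in\Gamma$, has coefficients in the integers of $k$. Its images under the other embeddings of $k$ have all their roots on the unit circle. If $X$ is not compact then $k=\Q$, by Godement's criterion.

\begin{prop}\label{prop-main}
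For every arithmetic real quotient of $D$ and every $R\ge4$,
\begin{equation}\label{eqn-main}
b(X_\R)\le C\delta^{2n}\left(\vol X_{<2R}+e^{-\kappa R}\vol X\right).
\end{equation}
\end{prop}

The proof appears in \S\ref{pf-main}. It adapts to the real locus the method of Ballmann, Gromov and Schroeder \cite{BGS} and of Gelander \cite{Ge}: one retracts away from the cusps and covers what is left by small balls.

\subsection{}\label{subsec-norm}
Each $x\in D$ determines a Cartan involution $\theta_x$ of $\g$, hence an inner product on $\g$ and a Hilbert--Schmidt norm $\|\cdot\|_x$ on $\End\g$. The mapping $x\mapsto\theta_x$ identifies $D$ with a semialgebraic subset of $\End\g$. It is equivariant for all isometries of $D$. For $g\in G$ put
\[ N(g,x)=\|\Ad g-1\|_x^2.\]
For fixed $g$ this is a polynomial of degree at most two in $\theta_x$.

If $y=\exp(Y)x$ with $\theta_xY=-Y$, then $\|\theta_y-\theta_x\|_x=\|e^{2\ad Y}-1\|_x$. This quantity increases along geodesic rays from $x$, and as $y\to x$ it is asymptotic to a fixed multiple of $d(x,y)$. So there are constants $a>0$ and $r_0\in(0,1]$ such that, for $r\le r_0$, the compact semialgebraic set
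\[ B_r(x)=\{y\in D: \|\theta_y-\theta_x\|_x\le ar\}\]
contains the ball of radius $r$ around $x$ and lies in the ball of radius $2r$.

Fix $\eta>0$ so small that the following hold.
\begin{enumerate}
\item In any discrete subgroup of $G$, and for any $x$, the elements with $N(g,x)<\eta$ generate a nilpotent group.
\item A monic integral polynomial of degree $\dim\g$ whose roots are within $\sqrt\eta$ of $1$ has all its roots equal to $1$.
\end{enumerate}
Condition (1) is the lemma of Zassenhaus \cite[Ch.~VIII]{Rag}. If $X$ is compact put $f=0$. Otherwise put
\[ f(x)=\sum_{1\ne\gamma\in\Gamma}\max\bigl(0,\eta-N(\gamma,x)\bigr)^3.\]
The sum is locally finite, and it defines a $\tau$-invariant function of class $C^2$ on $X$. Let $X^0\subset X$ be the set where $f\le(\eta/2)^3$.

\begin{lem}\label{lem-core}
The set $X^0$ is compact, $X^0\cap X_\R$ is a deformation retract of $X_\R$, and $\ell\ge c/\delta$ on $X^0$.
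\end{lem}

\subsection{Proof}
Suppose first that $X$ is compact, so $X^0=X$. A nontrivial element $\gamma\in\Gamma$ is semisimple and has infinite order. Hence $\Ad\gamma$ has an eigenvalue outside the unit circle. Let $\mu>1$ be the Mahler measure of the norm, from $k$ to $\Q$, of its characteristic polynomial. Dobrowolski's theorem \cite{Do} implies that a monic integral polynomial of degree $m$ with Mahler measure $\mu>1$ satisfies $\log \mu\ge c/m$. Here $m=\delta\dim\g$. Only the identity embedding of $k$ contributes to $\mu$, and the eigenvalues of $\Ad\gamma$ have absolute value at most $e^{Cd(x,\gamma x)}$. So $d(x,\gamma x)\ge c/\delta$ for all $x$.

Now suppose that $X$ is not compact, so $\delta=1$. We claim that for each integer $m\ge1$ there is $\rho_m>0$, depending only on $D$ and $m$, such that
\begin{equation}\label{eqn-proper}
\ell(x)<\rho_m\ \Longrightarrow\ f(x)>m(\eta/2)^3.
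\end{equation}
Let $K$ be the stabilizer of $x$ in $G$. For each $g\in K$ there are $m$ distinct positive integers $j$ with $N(g^j,x)<\eta/2$. By compactness the same is true for all $g$ in a neighborhood of $K$, hence for all $g$ with $d(x,gx)<\rho_m$. By homogeneity $\rho_m$ does not depend on $x$. The positive powers of a nontrivial element of $\Gamma$ are distinct and nontrivial, so (\ref{eqn-proper}) follows. In particular $\ell\ge\rho_1$ on $X^0$. Since $X$ has finite volume, the sets $\{\ell\ge\rho_m\}$ are compact, so $f$ is proper.

Next suppose that $f(x)>0$. The elements $\gamma$ with $N(\gamma,x)<\eta$ are unipotent by (2), and they generate a nilpotent group by (1). So this group is unipotent, and it lies in the unipotent factor of an Iwasawa decomposition based at $x$. Choose $H$ in the corresponding open Weyl chamber and put $x_t=\exp(tH)x$. For each of these $\gamma\ne1$,
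\[ N(\gamma,x_t)=\bigl\|e^{-t\ad H}(\Ad\gamma-1)e^{t\ad H}\bigr\|_x^2 \]
is a nonempty sum of decaying exponentials with positive coefficients. Hence $f(x_t)$ has positive derivative at $t=0$. Thus $f$ has no positive critical value. Its downward gradient flow commutes with $\tau$ and retracts $X$ onto $X^0$. \qed

\subsection{Proof of Proposition \ref{prop-main}}\label{pf-main}
By Lemma \ref{lem-core} we may choose $r=c/\delta\le r_0$ so that $\ell\ge10r$ on $X^0$. Put $Y=X^0\cap X_\R$. Let $P\subset Y$ be a maximal set whose points are at mutual distance at least $r$ in $X$. For $p\in P$ choose a lift $\tilde p$. The set $B_r(\tilde p)$ embeds in $X$; let $Y_p$ be the intersection of its image with $Y$. The compact sets $Y_p$ cover $Y$. If $Y_q$ meets $Y_p$, then $q$ has exactly one lift within distance $4r$ of $\tilde p$. A comparison of volumes shows that at most $C$ points $q$ have this property.

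Consider a nonempty intersection $Y_p\cap Y_{q_1}\cap\dots\cap Y_{q_j}$, lifted to $B_r(\tilde p)$. By Lemma \ref{lem-mirrors}, only one mirror $F_s$ meets $B_r(\tilde p)$. It is defined by the linear condition that $\theta_x$ commute with the automorphism of $\g$ induced by $s$. The sets $B_r(\tilde q_i)$ are defined by quadratic inequalities.

If $X$ is not compact, there is also the condition $f\le(\eta/2)^3$. An element $\gamma$ which contributes to $f$ on $B_r(\tilde p)$ moves $\tilde p$ by at most $C$. There are at most $C$ such elements, because $\ell(p)\ge\rho_1$.

In either case the intersection is cut out in $D$ by a Boolean combination of at most $C$ polynomial inequalities of degree at most six. Such sets have only finitely many homeomorphism types, by Hardt's theorem \cite[\S9.3]{BCR}. So their Betti numbers are bounded in terms of $D$. There are at most $C|P|$ nonempty intersections. The Mayer--Vietoris spectral sequence of the covering now gives
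\[ b(X_\R)=b(Y)\le C|P|,\]
and Proposition \ref{prop-tube} completes the proof. \qed

\section{Finiteness}\label{sec-finite}
\subsection{}\label{subsec-cited}
Let $\widetilde{\mathbf G}$ be the simply connected cover of $\mathbf G$, and let $\A_f$ be the ring of finite adeles of $k$. The lattice $\Gamma$ is a {\it congruence} lattice if its preimage in $\widetilde{\mathbf G}(k)$ contains $\widetilde{\mathbf G}(k)\cap K$ for some compact open subgroup $K\subset\widetilde{\mathbf G}(\A_f)$.

A sequence $X_j=\Gamma_j\backslash D$ {\it converges to $D$}, in the sense of Benjamini and Schramm, if $\vol (X_j)_{<R}/\vol X_j\to0$ for every $R$. We use the following results.
\begin{enumerate}
\item[(A)] \cite{FHR} There are $\alpha,\beta>0$, depending only on $D$, such that every arithmetic quotient satisfies $\vol X_{<\alpha\delta}\le e^{-\beta\delta}\vol X$.
\item[(B)] \cite[Thm.~1.5]{7} If $D$ has rank at least two and the lattices $\Gamma_j$ are pairwise non-conjugate, then $X_j$ converges to $D$.
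\item[(C)] \cite[\S\S2,3]{7} If $X_j$ does not converge to $D$, then a subsequence of conjugates of the $\Gamma_j$ converges, in the Chabauty topology, to a discrete Zariski dense subgroup of $G$.
\end{enumerate}
Statement (C) is the Borel density theorem for invariant random subgroups, applied to a nontrivial limit of the random conjugates of $\Gamma_j$. The trace argument in the next lemma is of the kind used in \cite{Ra1} and \cite{FHR}.

\begin{lem}\label{lem-common}
Let $\Gamma_j$ be arithmetic lattices whose fields have bounded degree, and suppose that $X_j$ does not converge to $D$. After passing to a subsequence and conjugating, we may assume that all $\Gamma_j$ contain one finitely generated Zariski dense subgroup $\Delta$.
\end{lem}

\subsection{Proof}
By (C) we may assume that $\Gamma_j$ converges to a Zariski dense group. By Tits \cite{Ti} this group contains elements $\lambda_1,\lambda_2$ which generate a Zariski dense subgroup $\Delta$. Choose $\gamma_{i,j}\in\Gamma_j$ with $\gamma_{i,j}\to\lambda_i$. For a word $w$ in two letters and their inverses, let $w(\lambda)$ and $w(\gamma_j)$ denote its values in $\End\g$.

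The numbers $\tr w(\gamma_j)$ are algebraic integers of bounded degree. They converge, and by \S\ref{subsec-arith} their other conjugates are bounded by $\dim\g$. So they take finitely many values. Hence $\tr w(\gamma_j)=\tr w(\lambda)$ for large $j$.

The adjoint action of $\Delta$ is absolutely irreducible. By Burnside's theorem there are words $w_a$ such that the $w_a(\lambda)$ form a basis of $\End\g$. For large $j$, the words $w_aw_b$, the words $w_aw_bw_c$, and the products of $w_a$ with either letter all have the same traces at $\gamma_j$ as at $\lambda$. The trace form is nondegenerate. So the linear map $\Phi_j$ which takes $w_a(\lambda)$ to $w_a(\gamma_j)$ is an automorphism of the algebra $\End\g$, and it takes $\Ad\lambda_i$ to $\Ad\gamma_{i,j}$.

Since $\Delta$ is Zariski dense, $\Phi_j$ maps the Zariski closure of $\Ad G$ into itself. It therefore restricts to an automorphism of $G$. These automorphisms tend to the identity, so they are inner for large $j$. \qed

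\begin{lem}\label{lem-congruence}
Let $\Delta\subset G$ be finitely generated and Zariski dense. The arithmetic lattices which contain $\Delta$ are mutually commensurable, and only finitely many of them are congruence lattices.
\end{lem}

\subsection{Proof}
Let $\Gamma\supset\Delta$ be arithmetic, with $k$ and $\mathbf G$ as in \S\ref{subsec-arith}. We first recover $k$ and $\mathbf G$ from $\Delta$, following Vinberg \cite{Vi}. Let $k'\subset k$ be the field generated by the traces of $\Ad\Delta$. These traces are unbounded, because $\Ad\Delta$ is unbounded and spans $\End\g$. Every embedding of $k$ other than the identity is bounded on them. So the identity is the only embedding of $k$ which fixes $k'$, and $k'=k$.

Let $\g_k\subset\g$ be the Lie algebra of $\mathbf G$. The $k$-span of $\Ad\Delta$ is $\End_k\g_k$, and $\g_k$ is the set of $Y\in\g$ for which $\ad Y$ lies in this span. Thus $\Delta$ determines $\mathbf G$, which proves the first statement.

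Let $\widetilde\Delta\subset\widetilde\Gamma$ be the preimages of $\Delta\subset\Gamma$ in $\widetilde{\mathbf G}(k)$. The cokernel of $\widetilde{\mathbf G}(k)\to\mathbf G(k)$ is abelian of finite exponent. So the image of $\widetilde\Delta$ has finite index in $\Delta$, and by the preceding argument its traces also generate $k$.

We claim that $\widetilde\Delta$ is Zariski dense in $\operatorname{Res}_{k/\Q}\widetilde{\mathbf G}$. Over $\C$, the Lie algebra of its closure surjects onto each simple factor. If it were a proper subalgebra, its image in some pair of factors would be the graph of an isomorphism. This graph is normalized by $\widetilde\Delta$, so the two corresponding embeddings of $k$ would agree on all traces. That is impossible, and the claim follows.

The strong approximation theorem of Nori and Weisfeiler \cite{No,We} says that a finitely generated Zariski dense subgroup of an arithmetic group, in a simply connected semisimple $\Q$-group, has open closure in the group of finite adelic points. So the closure $K_0$ of $\widetilde\Delta$ in $\widetilde{\mathbf G}(\A_f)$ is compact and open. If $\Gamma$ is a congruence lattice, then $\widetilde\Gamma$ is the intersection of its closure with $\widetilde{\mathbf G}(k)$. Hence $\Gamma$ contains the image of $\widetilde{\mathbf G}(k)\cap K_0$, a lattice which depends only on $\Delta$. By Wang \cite{Wa}, a lattice in $G$ is contained in only finitely many lattices. \qed

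\subsection{Proof of Theorem \ref{thm-main}}
Let $(X,\tau)$ be an arithmetic real quotient with $h(X,\tau)\ge\epsilon$. By (\ref{eqn-GB}) and (\ref{eqn-main}),
\begin{equation}\label{eqn-eps}
\epsilon\le C\delta^{2n}\left(\frac{\vol X_{<2R}}{\vol X}+e^{-\kappa R}\right)\quad\text{for all }R\ge4.
\end{equation}
If $\alpha\delta\ge8$, take $R=\alpha\delta/2$ and use (A). This gives
\[ \epsilon\le C\delta^{2n}\bigl(e^{-\beta\delta}+e^{-\kappa\alpha\delta/2}\bigr).\]
So $\delta$ is bounded in terms of $D$ and $\epsilon$. Now choose $R$, depending only on $D$ and $\epsilon$, so that the exponential term contributes at most $\epsilon/2$ to (\ref{eqn-eps}). Then $\vol X_{<2R}/\vol X$ is bounded below by a positive number which depends only on $D$ and $\epsilon$. Consequently no sequence of these quotients converges to $D$.

In rank at least two, (B) shows that the lattices $\Gamma$ lie in finitely many conjugacy classes. In any rank, Lemmas \ref{lem-common} and \ref{lem-congruence} exclude an infinite sequence of pairwise incommensurable quotients. They also exclude an infinite sequence of pairwise non-conjugate congruence lattices. Finally, each $X$ has a finite isometry group, so it has only finitely many involutions $\tau$. \qed

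Within the congruence covers of one compact variety there is a power saving.

\begin{cor}
Let $\Gamma_0\subset G$ be a cocompact arithmetic lattice. There are $A,\nu>0$ such that $b(X_\R)\le A\,b(X)^{1-\nu}$ for every real quotient by a torsion-free congruence subgroup of $\Gamma_0$.
\end{cor}

\subsection{Proof}
By \cite[Thm.~1.12]{7} there are $u,v>0$, depending on $\Gamma_0$, such that these quotients satisfy $\vol X_{<R}\le e^{uR}(\vol X)^{1-v}$ for all $R>1$. Apply (\ref{eqn-main}) with $R=\max(4,\frac{v}{4u}\log\vol X)$, and then use (\ref{eqn-GB}). \qed

\section{Ball quotients with many real components}\label{sec-ball}
\subsection{}\label{subsec-unitary}
For $n=1$, Theorem \ref{thm-ball} follows from the existence of real curves of genus $g$ with $g+1$ ovals. So let $n\ge2$. Put $k=\Q(\sqrt2)$ and $E=k(\sqrt{-1})$, and let
\[ q=x_1^2+\dots+x_n^2-\sqrt2\,x_0^2.\]
Let $\mathbf H$ be the special orthogonal group of $q$ over $k$. Let $\mathbf U$ and $\mathbf{SU}$ be the unitary and special unitary groups of the Hermitian form on $E^{n+1}$ with the same matrix. This form has signature $(n,1)$ at one real place and is definite at the other. So arithmetic subgroups of $\mathbf U$ act cocompactly on the ball $D$ of negative lines.

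Complex conjugation of coordinates is an anti-holomorphic involution $s$ of $D$, and $s\gamma s=\bar\gamma$ for $\gamma\in\mathbf{SU}(k)$. Let $\Gamma\subset\mathbf{SU}(k)$ be a torsion-free arithmetic subgroup with $\overline\Gamma=\Gamma$. Then $s$ makes $\Gamma\backslash D$ a real quotient, and $\Gamma^s=\Gamma\cap\mathbf H(k)$.

For a sufficiently small compact open subgroup $K\subset\mathbf U(\A_f)$ put
\[ S_K=\mathbf U(k)\backslash \bigl(D\times\mathbf U(\A_f)/K\bigr).\]
Kazhdan \cite{Ka} used the Weil representation to construct classes in $H^1(S_K,\C)$. We need the following form of that result, for which see \cite[\S4 and Appendix D]{Li}.
\begin{enumerate}
\item[(D)] The $\mathbf U(\A_f)$-module $\varinjlim_KH^1(S_K,\C)$ contains an irreducible representation $\pi=\bigotimes\pi_v$ with this property. At each place $v$ which splits in $E$, so that $\mathbf U(k_v)=\mathbf{GL}(n+1,k_v)$, the factor $\pi_v$ is induced from a character of a parabolic subgroup with Levi factor $\mathbf{GL}(n)\times\mathbf{GL}(1)$.
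\end{enumerate}
This allows us to make the first Betti number grow while one real component stays unchanged.

\begin{prop}\label{prop-b1}
There is a sequence of torsion-free arithmetic subgroups $\Gamma_m\subset\mathbf{SU}(k)$ such that $\overline\Gamma_m=\Gamma_m$, the group $\Gamma_m\cap\mathbf H(k)$ is independent of $m$, and $\dim H^1(\Gamma_m,\Q)\to\infty$.
\end{prop}

\subsection{Proof}
Fix a place $v\nmid2$ which splits in $E$. Let $K_v(m)$ be the principal congruence subgroup of level $m$ in $\mathbf{GL}(n+1,\mathcal O_v)$. Choose $m_0$ so large that the inducing character of $\pi_v$ is trivial on the intersection of the parabolic subgroup with $K_v(m_0)$. This congruence subgroup is normal in $\mathbf{GL}(n+1,\mathcal O_v)$. So, as a $K_v(m_0)$-module, $\pi_v$ is the space of locally constant functions on $\mathbb P^n(k_v)$ or on the dual projective space. The form $q$ identifies these two spaces compatibly with $\mathbf H(k_v)$.

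Let $Z$ be the group of scalars in $K_v(m_0)$, and let $J=\mathbf H(k_v)\cap K_v(m_0)$. The function
\[ x\mapsto |q(x)|_v\big/\max_i|x_i|_v^2 \]
on $\mathbb P^n(k_v)$ is invariant under $ZJ$. Its level sets for nonzero values are compact and open. Since $q$ is unimodular at $v$ and has at least three variables, the smooth quadric $q=0$ has a $k_v$-point. So infinitely many of these level sets are nonempty. Their characteristic functions show that $\pi_v$ has an infinite dimensional space of $ZJ$-invariant vectors. Each such vector is fixed by some $K_v(m)$.

Choose a compact open subgroup $K^v$, away from $v$, which has nonzero invariants in $\bigotimes_{w\ne v}\pi_w$ and is such that $K^vK_v(m_0)$ is neat. For $m\ge m_0$ put
\[ L_m=ZJK_v(m),\qquad K_m=K^vL_m.\]
Then $\dim H^1(S_{K_m},\C)\ge\dim\pi^{K_m}$ tends to infinity.

We now pass to connected components. Let $\mathbf T$ be the torus of elements of norm one in $E$. By strong approximation for $\mathbf{SU}$, the determinant identifies the set of components of $S_{K_m}$ with $\mathbf T(k)\backslash\mathbf T(\A_f)/\det K_m$. Every $\det K_m$ contains the open subgroup $\det(K^vZ)$. So finitely many elements $g_1,\dots,g_e\in\mathbf U(\A_f)$, independent of $m$, represent all the components. By weak approximation for $\mathbf T$ we may take their $v$-components to be trivial. It follows that the largest first Betti number among the groups $\mathbf U(k)\cap g_iK_mg_i^{-1}$ tends to infinity.

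Choose a compact open subgroup $K'\subset K^v\cap\bigcap_ig_iK^vg_i^{-1}$ which is stable under $g\mapsto\bar g$, and put
\[ \Gamma_m=\mathbf{SU}(k)\cap K'L_m.\]
This group has finite index in each $\mathbf U(k)\cap g_iK_mg_i^{-1}$, so its first Betti number tends to infinity. At $v$, the involution $g\mapsto\bar g$ is the inverse of the adjoint with respect to $q$. It preserves $Z$, $J$ and $K_v(m)$, so $\overline\Gamma_m=\Gamma_m$. Finally $\mathbf H(k_v)\cap L_m=J$ for all $m$, so $\Gamma_m\cap\mathbf H(k)$ does not depend on $m$. \qed

\subsection{Proof of Theorem \ref{thm-ball}}
Let $\Lambda=\Gamma_m\cap\mathbf H(k)$. By (\ref{eqn-components}) it is the fundamental group of a closed manifold, so $H^1(\Lambda,\Q)$ is finite dimensional. By Proposition \ref{prop-b1} we may choose $\Gamma=\Gamma_m$ with
\[ \dim H^1(\Gamma,\Q)>2\dim H^1(\Lambda,\Q).\]
Put $X=\Gamma\backslash D$. The real structure interchanges $H^{1,0}(X)$ and $H^{0,1}(X)$, so its invariants make up half of $H^1(X,\Q)$. Hence some nonzero invariant class restricts to zero on $\Lambda$. After scaling, this class is a surjective homomorphism $\phi:\Gamma\to\Z$ such that
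\[ \phi(\bar\gamma)=\phi(\gamma)\ \text{ for all }\gamma\in\Gamma,\qquad \phi(\Lambda)=0.\]

For $j\ge1$ put $\Gamma^{(j)}=\phi^{-1}(j\Z)$ and $X^{(j)}=\Gamma^{(j)}\backslash D$. The involution $s$ normalizes $\Gamma^{(j)}$, so it defines a real structure $\tau_j$ on $X^{(j)}$. For every $\gamma\in\Gamma$ we have
\[ \gamma s\gamma^{-1}=(\gamma\bar\gamma^{-1})s,\qquad \phi(\gamma\bar\gamma^{-1})=0.\]
Thus every translate $\gamma F_s$ is a mirror for $(X^{(j)},\tau_j)$. By Lemma \ref{lem-mirrors}, the components of $X^{(j)}_\R$ which arise from these translates are indexed by
\[ \Gamma^{(j)}\backslash\Gamma/\Lambda\cong\Z/j\Z.\]
So $X^{(j)}_\R$ has at least $j$ components. On the other hand, a triangulation of $X$ with $t$ simplices lifts to a triangulation of $X^{(j)}$ with $jt$ simplices, so $b(X^{(j)})\le jt$. The theorem holds with $\epsilon=1/t$. \qed

\begin{thebibliography}{99}
\bibitem{7} M. Abert, N. Bergeron, I. Biringer, T. Gelander, N. Nikolov, J. Raimbault and I. Samet, On the growth of $L^2$-invariants for sequences of lattices in Lie groups, Ann. of Math. {\bf 185} (2017).
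\bibitem{BGS} W. Ballmann, M. Gromov and V. Schroeder, {\it Manifolds of Nonpositive Curvature}, Birkh\"auser, 1985.
\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, {\it Real Algebraic Geometry}, Springer, 1998.
\bibitem{BS} E. Brugall\'e and F. Schaffhauser, Maximality of moduli spaces of vector bundles on curves, \'Epijournal G\'eom. Alg\'ebrique {\bf 6} (2022).
\bibitem{Do} E. Dobrowolski, On a question of Lehmer and the number of irreducible factors of a polynomial, Acta Arith. {\bf 34} (1979).
\bibitem{FH} D. Fisher and S. Hurtado, A new proof of finiteness of maximal arithmetic reflection groups, Ann. H. Lebesgue {\bf 6} (2023).
\bibitem{FHR} M. Fr\k{a}czyk, S. Hurtado and J. Raimbault, Topological complexity of arithmetic locally symmetric spaces, arXiv:2202.13940.
\bibitem{Fu} L. Fu, Maximal real varieties from moduli constructions, preprint, 2023.
\bibitem{Ge} T. Gelander, Homotopy type and volume of locally symmetric manifolds, Duke Math. J. {\bf 124} (2004).
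\bibitem{GT} M. Goresky and Y. S. Tai, The moduli space of real abelian varieties with level structure, Compositio Math. {\bf 139} (2003).
\bibitem{Ha} G. Harder, A Gauss--Bonnet formula for discrete arithmetically defined groups, Ann. Sci. \'Ecole Norm. Sup. {\bf 4} (1971).
\bibitem{IV} I. Itenberg and O. Viro, Asymptotically maximal real algebraic hypersurfaces of projective space, Proceedings of the G\"okova Geometry-Topology Conference 2006.
\bibitem{Ka} D. Kazhdan, Some applications of the Weil representation, J. Analyse Math. {\bf 32} (1977).
\bibitem{KK} V. Kharlamov and Vik. Kulikov, On real structures of rigid surfaces, Izv. Math. {\bf 66} (2002).
\bibitem{Li} Y. Liu, Fourier--Jacobi cycles and arithmetic relative trace formula, Camb. J. Math. {\bf 9} (2021).
\bibitem{Ma} G. Margulis, {\it Discrete Subgroups of Semisimple Lie Groups}, Springer, 1991.
\bibitem{No} M. Nori, On subgroups of $GL_n(\mathbf F_p)$, Invent. Math. {\bf 88} (1987).
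\bibitem{Rag} M. S. Raghunathan, {\it Discrete Subgroups of Lie Groups}, Springer, 1972.
\bibitem{Ra1} J. Raimbault, On the convergence of arithmetic orbifolds, Ann. Inst. Fourier {\bf 67} (2017).
\bibitem{Ra2} J. Raimbault, Coxeter polytopes and Benjamini--Schramm convergence, preprint, 2022.
\bibitem{Ro} J. Rohlfs, Arithmetisch definierte Gruppen mit Galoisoperation, Invent. Math. {\bf 48} (1978).
\bibitem{Sh} G. Shimura, On the real points of an arithmetic quotient of a bounded symmetric domain, Math. Ann. {\bf 215} (1975).
\bibitem{Ti} J. Tits, Free subgroups in linear groups, J. Algebra {\bf 20} (1972).
\bibitem{Vi} E. Vinberg, Rings of definition of dense subgroups of semisimple linear groups, Math. USSR Izv. {\bf 5} (1971).
\bibitem{Wa} H.-C. Wang, On a maximality property of discrete subgroups with fundamental domain of finite measure, Amer. J. Math. {\bf 89} (1967).
\bibitem{We} B. Weisfeiler, Strong approximation for Zariski-dense subgroups of semi-simple algebraic groups, Ann. of Math. {\bf 120} (1984).
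\end{thebibliography}

\end{document}
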